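\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Dynatomic Galois groups in large period]{Galois groups of dynatomic polynomials of large period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $c$ in a number field, the Galois group of the $n$th dynatomic polynomial of $x^2+c$ is a subgroup of a wreath product $W_n$. We prove that it contains the commutator subgroup of $W_n$ when $c$ has few poles and its logarithmic height exceeds an explicit bound linear in $n$, and we give conditions under which it equals $W_n$. As an application we show that, for all but $O(B^{2-\delta/n})$ rational numbers $c$ of height at most $B$, the points of period at most $n$ have Galois group $W_1\times\cdots\times W_n$. The constants are absolute, so for almost all $c$ this determines the Galois group in every period up to $o(\log B)$.
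\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field. Up to linear conjugacy, every quadratic polynomial over $K$ has the form $\phi_c(x)=x^2+c$ with $c\in K$. Its points of period $n$ are roots of the \textit{dynatomic polynomial}
\[\Phi_{n,c}(x)=\prod_{d\mid n}\left(\phi_c^d(x)-x\right)^{\mu(n/d)}.\]
The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that this polynomial has no root in $K$ once $n$ is large. A finer question is to describe its Galois group over $K$, which we denote by $G_{n,c}$.

Write $\deg\Phi_{n,c}=nr_n$, so that $r_n=2,1,2,3,6,9,\ldots$ and $r_n\sim 2^n/n$. When the roots are simple they form $r_n$ cycles of length $n$, and $G_{n,c}$ is a subgroup, well defined up to conjugacy, of
\[W_n=(\Z/n\Z)\wr S_{r_n}=(\Z/n\Z)^{r_n}\rtimes S_{r_n}.\]
The commutator subgroup $W_n'$ consists of the pairs $(a,\pi)$ with $\sum a_i=0$ and $\pi$ even. For $n\ge 4$ it has index $2n$ and is transitive on the roots. The following problem was posed for $K=\Q$ by Krumm \cite{K4}.

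\begin{prob}\label{problem}
Given $n$, find the Galois group of $\Phi_{n,c}$ and the degrees of its irreducible factors as $c$ varies in $K$.
\end{prob}

Over $\Q$, the case $n=3$ is due to Morton \cite{M3}. The case $n=4$ is the main theorem of \cite{K4}: apart from seven values of $c$, the group is $W_4$ or one of three proper subgroups, each of which occurs along a rational curve. Krumm \cite{Kfin} later proved that $G_{n,c}=W_n$ for all but finitely many $c\in\Q$ when $n\in\{5,6,7,9\}$. That proof, like the general finiteness theorems of Kadets and Neftin \cite{KN}, rests on Faltings's theorems and gives no bound for the heights of the exceptions. Panraksa \cite{Pan} has recently shown that $\Phi_{5,c}$ has no factor of degree less than five for any $c\in\Q$. Here we give an effective result that applies in all periods $n\ge5$ and over all number fields.

Some notation is needed for the statement. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $\omega_v=[K_v:\Q_v]/[K:\Q]$. Set
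\[h_v(c)=\omega_v\log^+|c|_v,\qquad h(c)=\sum_vh_v(c),\qquad s(c)=\frac{h(c)^2}{\sum_vh_v(c)^2},\]
the last being defined when $h(c)>0$. We call $v$ a \textit{pole} of $c$ if $|c|_v>1$. Then $s(c)$ lies between $1$ and the number of poles, and $s(c)\le\theta^{-2}$ if a single place carries a proportion $\theta$ of the height.

Let $R_v=3$ if $v$ is archimedean and $R_v=1$ otherwise. A pole $v$ is \textit{nonsplit} if $|1-4c|_v>R_v^2$ and $1-4c$ is not a square in $K_v$. For instance, a rational number has a nonsplit pole if it exceeds $5/2$, or if the odd part of its denominator is not a square.

\begin{thm}\label{main_thm}
Let $K$ be a number field, let $c\in K$, and let $s\ge s(c)$ be real. Suppose that
\[r_n>5s\qquad\text{and}\qquad h(c)\ge 600\,n\,s\log_2(5s).\]
Then the following hold:
\begin{enumerate}
\item The group $G_{n,c}$ contains $W_n'$. In particular, $\Phi_{n,c}$ is irreducible over $K$.
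\item If moreover $n$ is prime, $n\ge5s$, and $c$ has a nonsplit pole, then $G_{n,c}=W_n$.
\end{enumerate}
\end{thm}

For example, $G_{n,c}\supseteq W_n'$ over $\Q$ for every $n\ge5$ and every integer $c$ with $|c|\ge e^{1400n}$, and $G_{n,c}=W_n$ if in addition $n$ is prime and $c>0$. The hypothesis $r_n>5s$ is optimal up to the factor $5$; see Remark \ref{sharp_rem}. With a larger bound on the height we can control the whole group in every period.

\begin{thm}\label{index_thm}
Let $n\ge1$.
\begin{enumerate}
\item If $c\in K$, $s\ge s(c)$, and $h(c)\ge 60s^22^n$, then $[W_n:G_{n,c}]<2s+1$.
\item Let $c$ be a positive integer, or a fraction $a/p$ with $p$ prime and $0<|a|<p$. If $h(c)\ge40\cdot2^n$, then $\Phi_{1,c}\cdots\Phi_{n,c}$ has Galois group $W_1\times\cdots\times W_n$ over $\Q$.
\end{enumerate}
\end{thm}

Since most integers have a large prime factor, Theorem \ref{main_thm} applies to most rational numbers. Together with a sieve, it yields a form of Hilbert's Irreducibility Theorem that is uniform in the period.

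\begin{thm}\label{counting_thm}
For $n,B\ge1$, let $\mathcal E_n(B)$ be the set of $c\in\Q$ with $h(c)\le\log B$ for which the Galois group of $\Phi_{1,c}\cdots\Phi_{n,c}$ is not $W_1\times\cdots\times W_n$. Then
\[\#\mathcal E_n(B)\ll B^{2-\delta/n},\qquad\delta=10^{-5}.\]
If $n\le(\log B)/3000$, then also $\#(\mathcal E_n(B)\cap\Z)\ll B^{3/4}$. The implied constants are absolute.
\end{thm}

Thus Problem \ref{problem} is solved, for almost all rational numbers of height at most $B$, in all periods up to $o(\log B)$ at once. For fixed $n$, the general quantitative forms of Hilbert's theorem \cite{Cohen,CD,PS} give better exponents, with constants depending on the polynomial. However, any estimate that loses a power of $|W_n|$, or a factor exponential in $\deg\Phi_{n,c}$, is vacuous unless $n=O(\log\log B)$.

We also obtain a counterpart in higher periods to the bound of $39\%$ proved in \cite{K4} for period four.

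\begin{cor}\label{density_cor}
Suppose that $K=\Q$ and that the hypotheses of Theorem \ref{main_thm} hold. Then the primes $p$ for which $\phi_c$ has no point of period $n$ in $\Q_p$ have density at least $1-1/n$.
\end{cor}

These results do not solve Problem \ref{problem} for every $c$. They say nothing when $n$ is large compared with $h(c)$, or when the height of $c$ is spread thinly over very many places. For composite $n$, Theorem \ref{main_thm} also leaves open the image of $G_{n,c}$ in $W_n/W_n'$.

The principle that a point close to a split fiber has large degree goes back to Runge, and was developed by Sprind\v zuk \cite{Spr}, Bombieri \cite{Bom}, and D\`ebes \cite{Debes}. Bombieri derived it from the theory of N\'eron--Tate heights. We use the arithmetic Hodge index theorem with Green functions supported on discs, a device familiar from the work of Rumely \cite{Rumely}, Bost \cite{Bost}, and Bost--Charles \cite{BC}. The resulting error term depends only on how far the chosen periodic points can be continued analytically. It is therefore linear in the period, although the curves involved have exponentially large degree and genus. Reaching the alternating group through multiple transitivity is a known strategy, used for instance in \cite{BV}, and it makes Theorems \ref{main_thm} and \ref{counting_thm} depend on the classification of finite simple groups.

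In \S\ref{dynatomic_section} we study periodic points as analytic functions of the parameter. In \S\ref{hit_section} we prove a lower bound for the degrees of points in a fiber of a cover. These are combined in \S\ref{specialization_section} to prove Theorems \ref{main_thm} and \ref{index_thm} and Corollary \ref{density_cor}. Theorem \ref{counting_thm} is proved in \S\ref{counting_section}.

\section{Dynatomic polynomials}\label{dynatomic_section}

Let $t$ be an indeterminate, let $\phi(x)=x^2+t$, and let $\Phi_n\in\Z[t][x]$ be the $n$th dynatomic polynomial of $\phi$. It is monic and specializes to $\Phi_{n,c}$. Bousch \cite[Chap. 3]{Bousch} proved that its Galois group over $\C(t)$ is $W_n$. For a finite set $\calN$ of positive integers, put
\[\Psi=\prod_{m\in\calN}\Phi_m,\qquad \Delta=\disc_x\Psi,\qquad\Gamma=\prod_{m\in\calN}W_m.\]
The next lemma is known (see \cite{Mgal}); we recall the argument.

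\begin{lem}\label{generic_lem}
The Galois group of $\Psi$ over $\C(t)$ is $\Gamma$.
\end{lem}
\begin{proof}
If $\Phi_{m,c}$ has a multiple root, then $\phi_c$ has a cycle of some period $d$ whose multiplier is a root of unity of order $m/d$ \cite[Thm. 2.4]{MP}. Such a cycle attracts the unique finite critical point, so $c$ determines $m$. The inertia groups at the finite branch points of $\Phi_m$ therefore lie in the factor $W_m$. They generate it because $\C$ is simply connected.
\end{proof}

The labelings of the roots of $\Psi$ that are compatible with the action of $\phi$ form a finite \'etale $\Gamma$-torsor $\calT$ over $\Spec\Z[t,1/\Delta]$. By the lemma, $\calT_\C$ is connected. If $\Delta(c)\ne0$, the Galois action on the fiber above $c$ embeds the Galois group of $\Psi(c,x)$ in $\Gamma$.

It will be convenient to use the parameter $u$ defined by
\[u^2=1-4t.\]
Thus $\Q(u)$ is the splitting field of $\Phi_1$, and the fixed points of $\phi$ have multipliers $1\pm u$. We first expand the periodic points around $u=\infty$.

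\begin{lem}\label{expansion_lem}
For each $\varepsilon\in\{\pm1\}^{\Z/n\Z}$ there is a root $x_\varepsilon\in\Q(\!(1/u)\!)$ of $\phi^n(x)-x$ such that $\phi^i(x_\varepsilon)$ has leading term $\varepsilon_iu/2$ for all $i$. At every place $v$, these $2^n$ series converge and take distinct values whenever $R_v<|u|_v<\infty$. Moreover, $x_\varepsilon(-u)=x_{-\varepsilon}(u)$.
\end{lem}
\begin{proof}
The substitution $x=(1+u)(\frac12-y)$ conjugates $\phi$ to $y\mapsto(1+u)y(1-y)$. Orbits of period dividing $n$ thus correspond to solutions of
\[y_i(1-y_i)=(1+u)^{-1}y_{i+1}\qquad(i\in\Z/n\Z).\]
By Hensel's Lemma, every vector in $\{0,1\}^n$ is the constant term of a unique solution with entries in $\Z[[1/u]]$. This gives the series and the assertions at finite places.

If $u\in\C$ and $|u|>3$, then $|t|>2$. The critical orbit then escapes, all cycles are repelling, and $\phi^n(x)-x$ has simple roots. Since $\{|u|>3\}\cup\{\infty\}$ is simply connected, the series converge for $|u|>3$ to distinct roots. The last assertion follows by comparing leading terms.
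\end{proof}

If $c$ is algebraic and $\Delta(c)=0$, the lemma forces $|1-4c|_v\le R_v^2$ for all $v$, so that $h(c)\le\log10$. Hence all dynatomic polynomials in Theorems \ref{main_thm} and \ref{index_thm} are separable. For the same reason, no cycle has multiplier $1$ when $h(c)>\log 10$.

Next we expand a periodic point around a finite value of $u$.

\begin{lem}\label{radius_lem}
Let $F$ be a number field, $u_0\in F$, and $c=(1-u_0^2)/4$. Let $\alpha\in F$ have period $n$ under $\phi_c$, with multiplier $\lambda\ne1$. For a place $w$ of $F$ put $m_w=\min(1,|1-\lambda|_w)$ and
\[\rho_w(\alpha)=\begin{cases}m_w^2&\text{if $w$ is finite,}\\ 50^{-n}m_w^2&\text{if $w$ is archimedean.}\end{cases}\]
Then the following hold:
\begin{enumerate}
\item On the disc $|u-u_0|_w<\rho_w(\alpha)$ there is an analytic root $x(u)$ of $\phi^n(x)-x$ with $x(u_0)=\alpha$.
\item We have $-\sum_w\omega_w\log\rho_w(\alpha)\le n\,(2h(u_0)+8)$.
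\end{enumerate}
\end{lem}
\begin{proof}
Put $a_i=2\phi_c^i(\alpha)$ for $i\in\Z/n\Z$. Then $\lambda=\prod a_i$ and $a_i^2=2a_{i+1}+u_0^2-1$. Considering an index for which $|a_i|_w$ is largest, we find
\begin{equation}\label{a_bound}
|a_i|_w\le\begin{cases}\max(1,|u_0|_w)&\text{if $w$ is finite,}\\ 1+\sqrt{2+|u_0|_w^2}&\text{if $w$ is archimedean.}\end{cases}
\end{equation}
The second bound is at most $3\max(1,|u_0|_w)$, so $h(1-\lambda)\le n(h(u_0)+\log3)+\log2$. By the product formula, the sum in (2) equals $2h(1-\lambda)+n\log50$. Since $\log1800<8$, this proves (2).

To prove (1) we fix $w$ and drop it from the notation. If $|u_0|>1$ in the finite case, or $|u_0|\ge4$ in the archimedean case, the disc lies in the region of Lemma \ref{expansion_lem} and we are done. Assume otherwise.

The coordinate $z=x-(1+u)/2$ conjugates $\phi$ to $z^2+(1+u)z$. The given cycle becomes $z_i=(a_i-1-u_0)/2$. The points $z_i+\eta_i$ form an orbit for the parameter $u=u_0+\xi$ if and only if
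\[\eta_{i+1}-a_i\eta_i=\eta_i^2+\xi(z_i+\eta_i)\qquad(i\in\Z/n\Z).\]
Let $A$ be the linear map on the left. If $A\eta=b$, then going once around the cycle gives
\[(1-\lambda)\eta_i=\sum_{j=0}^{n-1}a_{i+j+1}\cdots a_{i+n-1}\,b_{i+j}.\]
So $A$ is invertible, and we seek a fixed point of $T(\eta)=A^{-1}\big(\eta_i^2+\xi(z_i+\eta_i)\big)_i$. We use the maximum norm.

Suppose that $w$ is finite. The $a_i$ and $z_i$ are integral, the latter because they are periodic points of a monic integral polynomial. Hence $\|A^{-1}\|\le1/m$. If $|\xi|\le\rho'<m^2$, then $T$ maps the ball $\|\eta\|\le\rho'/m$ to itself, with Lipschitz constant at most $\rho'/m^2<1$.

Suppose that $w$ is archimedean. By \eqref{a_bound} we have $|a_i|\le6$ and $|z_i|\le11/2$, so $\|A^{-1}\|\le\Lambda:=6^n/(5m)$. Note that $\Lambda>1$. If $|\xi|\le1/(32\Lambda^2)$, then $T$ maps the ball $\|\eta\|\le1/(4\Lambda)$ to itself, since
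\[\Lambda\left(\frac1{16\Lambda^2}+\frac6{32\Lambda^2}\right)=\frac1{4\Lambda}.\]
Its Lipschitz constant there is at most $\frac12+\frac1{32}$. Also $1/(32\Lambda^2)\ge50^{-n}m^2$.

In both cases the iterates $T^j(0)$ are polynomials in $\xi$ vanishing at $\xi=0$. They converge uniformly on closed subdiscs, and their limit gives the required function.
\end{proof}

\section{Effective Hilbert irreducibility}\label{hit_section}

Let $X$ be a smooth, projective, geometrically connected curve over a number field $K$, and let $u:X\to\PP^1$ have degree $N$. At a place $v$ we work with the analytic space of $X$ over $\C_v$, in the sense of Berkovich if $v$ is finite.

A \textit{sheet} over an open disc $U\subset\PP^1$ is a connected component of $u^{-1}(U)$ that maps isomorphically onto $U$. Equivalently, it is the image of an analytic section of $u$ over $U$. There is a sheet through an unramified point $P$ as soon as the expansions at $P$ of a set of generators of the function field are meromorphic on $U$. Two sheets over nested discs, passing through distinct points of one fiber, are disjoint, because over the smaller disc they are distinct components.

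We make the following assumption on $X$:
\begin{equation}\label{split_hyp}
\begin{gathered}
\text{$u$ has $N$ distinct poles $Q_1,\ldots,Q_N\in X(K)$, and at every place $v$}\\
\text{each of them lies on a sheet over $\{|u|_v>R_v\}\cup\{\infty\}$.}
\end{gathered}
\end{equation}

Let $u_0\in K$, and let $P\in X(\bar K)$ lie above $u_0$. A \textit{system of radii} for $P$ is a family of numbers $\rho_w\in|\C_w^*|\cap(0,1]$, indexed by the places of $K(P)$ and almost all equal to $1$, such that $P$ lies on a sheet over $\{|u-u_0|_w<\rho_w\}$ for every $w$. Its \textit{cost} is $E=-\sum_w\omega_w\log\rho_w$.

\begin{prop}\label{hodge_prop}
Assume \eqref{split_hyp}, and suppose that $P$ has a system of radii of cost $E$. Put $\kappa=\log3$ and $\ell_v=\omega_v\log^+(|u_0|_v/R_v)$ for each place $v$ of $K$. Then
\[\sum_v\ell_v^2\le\kappa E+\frac{[K(P):K]}{N}\,(h(u_0)+\kappa)^2.\]
\end{prop}

The proof uses Zhang's intersection pairing \cite{Zhang} on integrable adelic divisors $\bar D=(D,(g_w)_w)$ over a number field $M$, which we divide by $[M:\Q]$. We need two facts about it. First, if $D$ and $D'$ have disjoint supports, then
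\begin{equation}\label{intersection_eq}
\bar D\cdot\bar D'=\sum_w\omega_w\left(g_w(D')+\int g_w'\,d\nu_w\right),
\end{equation}
where $\nu_w=dd^cg_w+\delta_D$ is the curvature measure of $\bar D$; see \cite{CLT}. Second, the Hodge index theorem of Faltings and Hriljac, in the adelic form \cite[Thm. 1.3]{YZ}, states that
\begin{equation}\label{hodge_eq}
\deg D=0\quad\Longrightarrow\quad\bar D^2\le0.
\end{equation}
By continuity this remains true for real linear combinations of integrable divisors.

\begin{proof}[Proof of Proposition \ref{hodge_prop}]
Let $d=[K(P):K]$, let $M$ be the Galois closure of $K(P)/K$, and let $P_1,\ldots,P_d\in X(M)$ be the conjugates of $P$. By conjugation, each $P_i$ receives radii $\rho_w$, indexed by the places of $M$, of cost $E$. To each $Q_j$ we assign the radii $\rho_w=1/R_w$.

Let $O$ be one of these $d+N$ points. Put $\pi=u-u_0$ if $O=P_i$ and $\pi=1/u$ if $O=Q_j$. Let $V_w$ be the sheet through $O$ over $\{|\pi|_w<\rho_w\}$, and define
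\[g_{O,w}=\begin{cases}\log(\rho_w/|\pi|_w)&\text{on }V_w,\\0&\text{elsewhere.}\end{cases}\]
At an archimedean place this function is continuous and subharmonic away from $O$. At a finite place, after a finite extension of the field, $V_w$ is the residue disc of a smooth point on a model of $X$, and $g_{O,w}$ is the Green function of the closure of $O$. A single model serves for almost all $w$. We thus obtain a semipositive, hence integrable, adelic divisor $\bar O$. Its curvature $\nu_{O,w}$ is a probability measure on the boundary of $V_w$.

The divisor $\bar O$ is linearly equivalent to $(O-\operatorname{div}\pi,\,(g_{O,w}+\log|\pi|_w)_w)$. The latter has the same curvature, and its Green functions take the value $\log\rho_w$ at $O$. Since $g_{O,w}$ vanishes on the support of $\nu_{O,w}$, formula \eqref{intersection_eq} gives $\bar O^2=\sum_w\omega_w\log\rho_w$. Distinct points of one fiber have disjoint open sheets, so by \eqref{intersection_eq} their divisors are orthogonal. Hence, with $\bar Z=\bar P_1+\cdots+\bar P_d$,
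\begin{equation}\label{gram_eq}
\bar Z^2=-dE,\qquad\bar Q_j^2=-\kappa,\qquad\bar Q_j\cdot\bar Q_k=0\quad(j\ne k).
\end{equation}

We now estimate the numbers $m_j=\bar Q_j\cdot\bar Z$. Let $v$ be a place of $K$ with $\ell_v>0$. Each of the $N$ sheets in \eqref{split_hyp} contains exactly one point above $u_0$. Let $\Sigma_v$ be the set of the $d$ indices $j$ whose sheet contains a conjugate of $P$. This set does not depend on the place of $M$ above $v$, because $Q_j$ and $Z$ are defined over $K$. All our Green functions and measures are nonnegative, so \eqref{intersection_eq} gives $m_j\ge\sum_{v:\,j\in\Sigma_v}\ell_v$. Therefore
\begin{equation}\label{lower_eq}
\sum_jm_j^2\ge d\sum_v\ell_v^2.
\end{equation}

On the other hand, $\sum_jg_{Q_j,w}=\log^+(|u|_w/R_w)$. This is at most $\log^+|u_0|_w$ wherever $|u-u_0|_w\le1$, and in particular on the support of $\nu_{P_i,w}$. Since $g_{P_i,w}(Q_j)=0$, formula \eqref{intersection_eq} with $\bar D=\bar Z$ gives
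\begin{equation}\label{upper_eq}
\sum_jm_j\le d\,h(u_0).
\end{equation}

Put $b=(\sum_jm_j+\kappa d)/N$ and $y_j=(m_j-b)/\kappa$. Then $\sum_jy_j=-d$, so $Z+\sum_jy_jQ_j$ has degree zero. By \eqref{hodge_eq} and \eqref{gram_eq},
\[0\ge-dE+\sum_j(2y_jm_j-\kappa y_j^2)=-dE+\frac1\kappa\Big(\sum_jm_j^2-Nb^2\Big).\]
Inserting \eqref{lower_eq} and \eqref{upper_eq} and dividing by $d$ completes the proof.
\end{proof}

\section{Specializations of $\Phi_n$}\label{specialization_section}

In \S\ref{subgroup_section} we show that a subgroup of $W_n$ whose orbits on short tuples are all large must contain $W_n'$. In \S\ref{curve_section} we prove that the orbits of $G_{n,c}$ are large, and in \S\ref{galois_section} we draw the conclusions.

\subsection{Subgroups of $W_n$}\label{subgroup_section}

Fix $n$. For any $r$, let $W(r)=\calB\rtimes S_r$ with $\calB=(\Z/n\Z)^r$, acting on $r$ cycles of length $n$. Let $e_1,\ldots,e_r$ be the standard basis of $\calB$, and let $\calB_0$ be the subgroup generated by the $e_i-e_j$. Thus $W(r)'=\calB_0\rtimes A_r$. We write $\bar G$ for the image in $S_r$ of a subgroup $G$. Taking commutators in $W(r)/\calB_0\cong\Z/n\Z\times S_r$ shows that, for $r\ge5$,
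\begin{equation}\label{commutator_eq}
G\supseteq\calB_0\text{ and }\bar G\supseteq A_r\quad\Longrightarrow\quad G\supseteq W(r)'.
\end{equation}
Let $\Omega_k$ be the set of ordered $k$-tuples of points lying in distinct cycles. The group $W(r)$ is transitive on $\Omega_k$, with stabilizer $W(r-k)$.

\begin{lem}\label{six_lem}
If $r\ge6$ and $G\le W(r)$ is transitive on $\Omega_6$, then $G\supseteq W(r)'$.
\end{lem}
\begin{proof}
The group $\bar G$ is $6$-transitive. By the classification of finite simple groups it therefore contains $A_r$; see \cite{Cameron}. Let $J=G\cap\calB$, which is stable under $A_r$, and let $I$ be the group of all $b\in\Z/n\Z$ with $b\calB_0\subseteq J$.

If $a\in J$, then subtracting from $a$ its image under a $3$-cycle on $\{1,2,3\}$ gives a vector $a'\in J$, supported on $\{1,2,3\}$, with $a_1'=a_1-a_2$. Subtracting from $a'$ its image under $(1\,4)(5\,6)$ gives $(a_1-a_2)(e_1-e_4)\in J$. Hence $a_1-a_2\in I$, and likewise $a_i-a_j\in I$ for all $i,j$.

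Let $C=(\Z/n\Z)/I$, and let $T\le G$ be the subgroup preserving each of the first three cycles. It rotates them by amounts $a_1,a_2,a_3$, and by transitivity all triples occur. So $(a_1-a_3,a_2-a_3)$ defines a surjection $T/J\to C^2$. But $T/J$ is $A_{r-3}$ or $S_{r-3}$, whose abelianization is cyclic. Thus $C$ is trivial, $G\supseteq\calB_0$, and \eqref{commutator_eq} applies.
\end{proof}

\begin{lem}\label{orbit_lem}
Let $r\ge5$ and $1\le M<r/2$, and let $G\le W(r)$. Suppose that for all $k\le\min(r,6\log_2(2M))$, every $G$-orbit in $\Omega_k$ has at least $|\Omega_k|/M$ elements. Then $G\supseteq W(r)'$.
\end{lem}
\begin{proof}
For $x\in\Omega_k$ put $\theta(x)=|Gx|/|\Omega_k|$. Let $j$ be the largest integer with $0\le j\le\min(r/6,\log_2(2M))$ for which some $x\in\Omega_{6j}$ has $\theta(x)\le2^{-j}$. The empty tuple shows that $j$ exists. By hypothesis $2^j\le M$, so $j+1\le\log_2(2M)$. Put $m=r-6j$.

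If $m<6$, the hypothesis applies with $k=r$ and gives $[W(r):G]\le M<r$. Since $A_r$ has no proper subgroup of index less than $r$, it acts trivially on $W(r)/G$. So $G$ contains the normal closure of $A_r$, which is $W(r)'$.

If $m\ge6$, the stabilizer $G_x\le W(m)$ is transitive on the $6$-tuples taken from distinct remaining cycles. Otherwise we could append to $x$ such a tuple $y$ with $\theta(x,y)\le\theta(x)/2$, contrary to the choice of $j$. By Lemma \ref{six_lem} we have $G_x\supseteq W(m)'$. The orbit--stabilizer formula now gives
\[|\bar G|\ge\frac1M\cdot\frac{r!}{m!}\cdot\frac{m!}2.\]
Thus $[S_r:\bar G]\le2M<r$, and so $\bar G\supseteq A_r$. As $G$ contains some $e_i-e_k$ with $i\ne k$, it contains $\calB_0$, and \eqref{commutator_eq} applies.
\end{proof}

\subsection{Curves corresponding to subgroups}\label{curve_section}

Let $\calN$ be a finite set of periods with $1\notin\calN$, and keep the notation of \S\ref{dynatomic_section}. By Lemma \ref{generic_lem} applied to $\calN\cup\{1\}$, the Galois group of $\Psi$ over $\C(u)$ is still $\Gamma$. For $H\le\Gamma$, let $X_H$ be the smooth projective model of the pullback of $\calT_\Q/H$ to the $u$-line. It is geometrically connected, and $u$ has degree $[\Gamma:H]$ on it. By Lemma \ref{expansion_lem}, all roots of $\Psi$ lie in $\Q(\!(1/u)\!)$ and converge for $|u|_v>R_v$. Hence $X_H$ satisfies \eqref{split_hyp} over every number field.

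For the rest of this subsection, fix a real number $L\ge4$ and an element $c\in K$ with $h(c)\ge10L$. Let $u_0^2=1-4c$ and $K'=K(u_0)$. Put $e=1$ if every pole of $c$ is nonsplit, and $e=2$ otherwise.

\begin{lem}\label{degree_lem}
Suppose that $P\in X_H(\bar K)$ lies above $u_0$ and has a system of radii of cost at most $L(2h(u_0)+8)$. Then
\[\frac{[K'(P):K']}{[\Gamma:H]}\ge\frac1{e\,s(c)}-\frac{10L}{h(c)}.\]
\end{lem}
\begin{proof}
Write $h=h(c)$ and $h_v=h_v(c)$, and let $\theta\le1$ be the ratio on the left. We apply Proposition \ref{hodge_prop} over $K'$. For a place $v$ of $K$,
\[2\sum_{w\mid v}\ell_w=\omega_v\log^+\frac{|1-4c|_v}{R_v^2}\ge h_v-b_v,\]
where $b_v=\omega_v\log3$ if $v$ is archimedean and $b_v=-\omega_v\log|4|_v$ otherwise. Note that $\sum_vb_v=\log12<5/2$. At most $e$ places of $K'$ lie above each pole of $c$, so
\[4\sum_w\ell_w^2\ge\frac1e\sum_v(h_v^2-2b_vh_v)\ge\frac{h^2}{e\,s(c)}-5h.\]
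Since $2h(u_0)=h(1-4c)\le h+\log5$, the proposition yields
\begin{align*}
\frac{h^2}{e\,s(c)}-5h&\le4\kappa L(h+\log5+8)+\theta(h+\log45)^2\\
&\le4.4Lh+43L+\theta h^2+7.7h+15.
\end{align*}
As $h\ge10L\ge40$, we have $43L+15\le4.7h$. Therefore
\[\frac{h^2}{e\,s(c)}\le\theta h^2+(4.4L+17.4)h\le\theta h^2+10Lh.\qedhere\]
\end{proof}

\begin{prop}\label{tuple_prop}
Let $\alpha_1,\ldots,\alpha_k$ be periodic points of $\phi_c$ in distinct cycles, with periods $n_i\ge2$ satisfying $n_1+\cdots+n_k\le L$. Let $N$ be the number of all such tuples with these periods. Then
\[[K'(\alpha_1,\ldots,\alpha_k):K']\ge\left(\frac1{e\,s(c)}-\frac{10L}{h(c)}\right)N.\]
In particular, the same bound holds for $[K(\alpha_1,\ldots,\alpha_k):K]$.
\end{prop}
\begin{proof}
Take $\calN=\{n_1,\ldots,n_k\}$, and let $H\le\Gamma$ be the stabilizer of the tuple, so that $[\Gamma:H]=N$. The function field of $X_H$ is generated by $u$ and $k$ roots of $\Psi$. The tuple defines an unramified point $P$ above $u_0$ with $K'(P)=K'(\alpha_1,\ldots,\alpha_k)$. By Lemma \ref{radius_lem}, the expansions of these generators at $P$ converge for $|u-u_0|_w<\rho_w:=\prod_i\rho_w(\alpha_i)$, and this system of radii has cost at most $L(2h(u_0)+8)$. Now apply Lemma \ref{degree_lem}.
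\end{proof}

\subsection{Determination of Galois groups}\label{galois_section}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The hypothesis $r_n>5s$ implies $n\ge5$. For $1\le k\le\min(r_n,6\log_2(5s))$ and $L=kn$ we have $10L/h(c)\le1/(10s)$. By Proposition \ref{tuple_prop}, every $G_{n,c}$-orbit in $\Omega_k$ has density at least
\[\frac1{2s}-\frac1{10s}=\frac2{5s}.\]
Lemma \ref{orbit_lem} with $M=5s/2$ now proves (1).

Suppose that $n\ge5s$ is prime. Then $W_n/W_n'$ is cyclic of order $2n$. It suffices to show that neither the sign of the action on cycles nor the character $\chi(a,\pi)=\sum a_i\in\Z/n\Z$ is trivial on $G_{n,c}$.

Let $v$ be a nonsplit pole of $c$. By Lemma \ref{expansion_lem}, the roots of $\Phi_{n,c}$ are the numbers $x_\varepsilon(u_0)\in K_v(u_0)$ with $\varepsilon$ nonconstant, and $\phi_c$ acts on them by shifting $\varepsilon$. The nontrivial automorphism of $K_v(u_0)/K_v$ acts by $\varepsilon\mapsto-\varepsilon$. This changes the sign of $\prod_i\varepsilon_i$, so it preserves no cycle. It thus acts on the cycles as a product of $r_n/2=(2^{n-1}-1)/n$ transpositions, which is an odd permutation.

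Now let $\calN=\{n\}$ and $H=\ker\chi$, so that $X_H$ is a cyclic cover of degree $n$. By Morton \cite[Prop. 9]{Mcurves} (see also \cite[\S4]{Kfin}), the inertia groups of $\Phi_n$ at finite values of $t$ have order at most $2$, except where the multiplier of a fixed point is a primitive $n$th root of unity $\zeta$. Hence $X_H$ is branched only at the points $\beta=\pm(\zeta-1)$. Over $\bar\Q$ it therefore has an equation $y^n=\prod_\beta(u-\beta)^{k_\beta}$.

The binomial series $(1+z)^{1/n}$ converges for $|z|_w<\min(1,|n|_w)^2$. So any point $P$ above $u_0$ has the system of radii
\[\rho_w=\min(1,|n|_w)^2\prod_\beta\min(1,|u_0-\beta|_w),\]
which does not depend on how $w$ is extended to $\bar\Q$. Its cost is
\[2\log n+\sum_\beta h(u_0-\beta)\le2\log n+2(n-1)(h(u_0)+\log4)\le n(2h(u_0)+8).\]
Lemma \ref{degree_lem} with $L=n$ gives $[K'(P):K']\ge2n/(5s)\ge2$. Thus $\chi$ is nontrivial on $G_{n,c}$, proving (2).
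\end{proof}

\begin{proof}[Proof of Theorem \ref{index_thm}]
In (1) we may assume $n\ge3$, since $|W_1|=|W_2|=2$. Apply Proposition \ref{tuple_prop} to one point from each $n$-cycle, with $L=nr_n<2^n$ and $N=|W_n|$. We obtain
\[\frac1{[W_n:G_{n,c}]}>\frac1{2s}-\frac1{6s^2}\ge\frac1{2s+1}.\]

In (2), the number $c$ has a single pole, which is nonsplit. Thus $e=s(c)=1$ and $[K':\Q]=2$, which settles the case $n=1$. For $n\ge2$, apply the proposition to one point from each cycle of period $2,\ldots,n$, with $L=2^{n+1}-4$. Since $10L/h(c)<1/2$, the Galois group over $K'$ has index less than $2$ in $W_2\times\cdots\times W_n$. As $K'$ is the splitting field of $\Phi_{1,c}$, the result follows.
\end{proof}

\begin{rem}\label{sharp_rem}
Let $n\ge5$, let $c$ be any large integer, and let $K$ be the field of definition of one $n$-cycle of $\phi_c$, regarded as a set. Then $[K:\Q]\le r_n$, so $c$ has at most $r_n$ poles in $K$, yet $\Phi_{n,c}$ is reducible over $K$. The hypothesis $r_n>5s$ therefore cannot be weakened to $r_n\ge s$, however large the height. The constants in our height bounds have not been optimized.
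\end{rem}

\subsection{Density results}

\begin{proof}[Proof of Corollary \ref{density_cor}]
The group $G_{n,c}$ is transitive on the roots, so its elements fix one root on average. An element that fixes a root fixes all $n$ points of its cycle. Hence the proportion of elements fixing a root is at most $1/n$. By the Chebotarev Density Theorem, this proportion is the density of the primes $p$ for which $\Phi_{n,c}$ has a root in $\Q_p$.
\end{proof}

\section{Counting exceptional specializations}\label{counting_section}

In this section $K=\Q$ and $\calN=\{1,\ldots,n\}$, so that $\Gamma=W_1\times\cdots\times W_n$. When $\Delta(c)\ne0$ we write $G_c\le\Gamma$ for the Galois group of $\Psi(c,x)$. All implied constants are absolute. Theorem \ref{main_thm} will reduce the problem to quotients of $\Gamma$ of small order, which we treat by Cohen's large sieve method \cite{Cohen}.

\subsection{Preliminaries}

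\begin{lem}\label{goursat_lem}
If $G\le\Gamma$ maps onto every factor $W_m$ and onto every quotient of $\Gamma$ of prime order, then $G=\Gamma$.
\end{lem}
\begin{proof}
By induction on $n$, the group $G$ maps onto $\Gamma_1=W_1\times\cdots\times W_{n-1}$. If $G\ne\Gamma$, Goursat's Lemma provides surjections $\psi_1:\Gamma_1\to C$ and $\psi_2:W_n\to C$ onto a simple group that agree on $G$. Since $W_n$ is an extension of a symmetric group by an abelian group, $C$ is cyclic of prime order. Then $\psi_1-\psi_2$ is a surjection $\Gamma\to C$ that kills $G$, a contradiction.
\end{proof}

\begin{lem}\label{sieve_lem}
Let $\bar\Gamma$ be a quotient of $\Gamma$ of order $q$, and suppose that $q,2^n\le B^{1/100}$. Fix an integer $1\le b\le B$. Then there are $O(B^{3/5})$ integers $a$ with $|a|\le B$ and $\Delta(a/b)\ne0$ such that $G_{a/b}$ does not map onto $\bar\Gamma$.
\end{lem}
\begin{proof}
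We may assume that $q\ge2$ and that $B$ is large. Put $T=4^{n+1}$. For $c\in\C$, the polynomial $\Psi(c,x)$ has at most $2^{n+1}$ roots, each of modulus at most $2\max(1,|c|)^{1/2}$. Hence $\Delta$ has degree at most $T$ and Mahler measure at most $4^T$. The same bounds hold for the product $\Delta_0$ of its distinct nonconstant irreducible factors in $\Z[t]$. By Mahler's inequality, $|\disc\Delta_0|\le T^T4^{2T^2}$. So only $O(T^2)=O(B^{1/25})$ primes divide $\disc\Delta_0$ or the leading coefficient of $\Delta$.

Let $\calP$ be the set of primes in $(\frac12\sqrt B,\sqrt B]$ dividing neither these two numbers nor $b$. Then $\#\calP\gg\sqrt B/\log B$. For $p\in\calP$, the divisor $\{\Delta_0=0\}\cup\{\infty\}$ is \'etale over $\Z_p$, and $p\nmid q$. By Grothendieck's specialization theorem for tame covers \cite[Exp. XIII]{SGA}, the $\bar\Gamma$-torsor obtained from $\calT$ remains geometrically connected modulo $p$. By the Riemann--Hurwitz formula, its smooth projective model has genus at most $qT/2$.

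Let $\gamma\in\bar\Gamma$. By the Weil bound, the twist of this curve by $\gamma$ has at least
\[p-qT\sqrt p-q(T+1)\ge p/2\]
points over $\F_p$ that lie above neither $\infty$ nor a zero of $\Delta$. Hence at least $p/(2q)$ elements of $\F_p$ have Frobenius class equal to that of $\gamma$. If $a/b$ reduces to one of them, then the image of $G_{a/b}$ contains a conjugate of $\gamma$.

The large sieve \cite[Chap. 7]{IK} states that a set of integers in $[-B,B]$ that omits a proportion $\theta_p$ of the residues modulo each prime $p\le\sqrt B$ has $O(B/\sum_p\theta_p)$ elements. So the image of $G_{a/b}$ misses the class of $\gamma$ for only $O(q\sqrt B\log B)$ values of $a$. Every proper subgroup of a finite group misses some conjugacy class. Summing over $\gamma$ gives $O(q^2\sqrt B\log B)=O(B^{3/5})$.
\end{proof}

\begin{lem}\label{smooth_lem}
Let $s,B>1$. The number of reduced fractions $c=a/b$ with $|a|\le B$, $\sqrt B\le b\le B$, and $s(c)>s$ is $O(B^2(5s)^{-s/40})$.
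\end{lem}
\begin{proof}
Put $y=B^{4/s}$ and $f(b)=\sum\log p$, where the sum runs over the prime powers $p^j\le y$ dividing $b$. If $s(c)>s$, then $\sum_ph_p(c)^2<(\log B)^2/s$. The primes with $h_p(c)>\log y$ therefore contribute at most $\frac14\log B$ to the sum $\sum_ph_p(c)=\log b$. Hence $f(b)\ge\frac14\log B$.

We count such $b$ by Rankin's method. Define $\eta>0$ by $y^\eta=\sqrt s$. Then $e^{\eta f(b)}=\sum_{d\mid b}\psi(d)$, where $\psi$ is multiplicative, $\psi(p^j)=0$ for $p^j>y$, and
\[0\le\psi(p^j)=p^{j\eta}-p^{(j-1)\eta}\le\eta\sqrt s\log p\qquad\text{for }p^j\le y.\]
By Mertens's estimate,
\[\sum_{b\le B}e^{\eta f(b)}\le B\exp\Big(\eta\sqrt s\sum_{p^j\le y}\frac{\log p}{p^j}\Big)\le B\exp\big(O(\sqrt s\log s)\big).\]
Each $b$ with $f(b)\ge\frac14\log B$ contributes at least $s^{s/32}$ to this sum. There are thus $O(B(5s)^{-s/40})$ such $b$, and the lemma follows.
\end{proof}

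\subsection{Proof of Theorem \ref{counting_thm}}

If $\log B<3000n$, the first bound is trivial. So assume $\log B\ge3000n$, and define $s>1$ by
\[1200\,n\,s\log_2(5s)=\log B.\]
Write $c=a/b$ in lowest terms, with $|a|\le B$ and $1\le b\le B$. We call $c$ \textit{admissible} if $h(c)\ge\frac12\log B$ and $s(c)\le s$. By Lemma \ref{smooth_lem}, the number of $c$ that are not admissible is
\[\ll B^{3/2}+B^{2-(\log2)/(48000n)}\ll B^{2-\delta/n}.\]
Every integer $c$ with $\sqrt B\le|c|\le B$ is admissible.

Let $c\in\mathcal E_n(B)$ be admissible. By Theorem \ref{main_thm}, we have $G_{m,c}\supseteq W_m'$ for every $m\le n$ with $r_m>5s$. For these $m$, either $G_{m,c}=W_m$ or $G_c$ fails to map onto a quotient of prime order. By Lemma \ref{goursat_lem}, the group $G_c$ therefore fails to map onto one of the following quotients of $\Gamma$:
\begin{enumerate}
\item a factor $W_m$ with $r_m\le5s$;
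\item a quotient of prime order.
\end{enumerate}

A group of the first kind has order at most $(mr_m)^{r_m}\le2^{5ns}\le B^{1/100}$. A group of the second kind has prime order $q\le\max(2,n)$. Since $W_m/W_m'$ is a quotient of $\Z/m\Z\times\Z/2\Z$, the number of homomorphisms $\Gamma\to\Z/q\Z$ is at most $4^n$ for $q=2$, and at most $q^{n/q}\le2^n$ for odd $q$. So there are at most $n+n4^n\ll B^{1/20}$ quotients to consider, and Lemma \ref{sieve_lem} applies to each of them.

It follows that $\mathcal E_n(B)$ contains $O(B^{13/20})$ admissible numbers with any given denominator $b$. Summing over $b\le B$ proves the first bound, and taking $b=1$ proves the second.\qed

\end{document}
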